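\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\TRIM}{\mathit{TRIM}}
\newcommand{\DENSE}{\mathit{DENSE}}

\begin{document}
\title{Optimal Sketches of Valuation Functions\\ with Nearly Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many queries it takes to sketch a monotone valuation $v$ on $n$ items. An \emph{$\alpha$-sketch} of $v$ is a function $\tilde v$ with a description of $poly(n)$ bits that satisfies $v(S)/\alpha\le\tilde v(S)\le v(S)$ for all bundles $S$.

Cohavi and Dobzinski [TALG'17] find $O(\sqrt n\log n)$-sketches of submodular valuations with $\tilde O(n^{3/2})$ value queries, and leave open whether $\tilde O(n)$ queries suffice. For subadditive valuations they find $O(\sqrt n\log^3 n)$-sketches with $O(n)$ value and demand queries.

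For submodular valuations we find an $O(\sqrt n)$-sketch with $2n+o(n)$ value queries. With $\tilde O(n)$ value queries we reach the ratio $O(\sqrt{n/\log n})$, which no polynomial number of value queries can improve. Both algorithms are randomized. For subadditive valuations we deterministically find an $O(\sqrt n)$-sketch with $n$ value queries and $O(\sqrt n)$ demand queries. Here the ratio is optimal up to a constant factor, and the total number of queries is optimal up to a factor of $1+o(1)$.
\end{abstract}

\section{Introduction}

A valuation $v:2^N\to\mathbb R_+$ on a set $N$ of $n$ items is too large to write down, so algorithms usually access it through an oracle. Goemans et al.\ \cite{GHIM09} asked whether the oracle can be replaced, after a limited number of queries, by a short approximate description of $v$. Following \cite{BDFK12}, we call $\tilde v$ an \emph{$\alpha$-sketch} of $v$ if it has a description of polynomial size and $v(S)/\alpha\le\tilde v(S)\le v(S)$ for every $S$.

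For monotone submodular valuations, Goemans et al.\ use ellipsoidal approximations to find an $O(\sqrt n\log n)$-sketch with polynomially many value queries. Svitkina and Fleischer \cite[Theorem 6.1]{SF11} prove that polynomially many value queries cannot give a ratio of $o(\sqrt{n/\log n})$, even with randomization. Balcan and Harvey \cite{BH11} prove a lower bound of $\tilde\Omega(n^{1/3})$ that holds however the sketch is found. For subadditive valuations, Balcan et al.\ \cite{BCIW12} show that $O(\sqrt n\log n)$-sketches exist. Badanidiyuru et al.\ \cite{BDFK12} find $\tilde O(\sqrt n)$-sketches with polynomially many demand queries, and rule out $o(\sqrt n)$-sketches.

The closest work to ours is that of Cohavi and Dobzinski \cite{CD17}, whose combinatorial algorithms have the best published query bounds that we know of. For submodular valuations they obtain the ratio $O(\sqrt n\log n)$ with $O(n^{3/2}\log^3n)$ value queries. For subadditive valuations they obtain the ratio $O(\sqrt n\log^3n)$ with $O(n)$ value queries and $O(\sqrt n\log^3n)$ demand queries. They also sketch matroid rank functions with $\tilde O(n)$ value queries, and leave open whether this is possible for all submodular valuations.

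We show that it is, and that for both classes the best possible ratio costs only a nearly linear number of queries.

\begin{theorem}\label{main}
There are algorithms that find the following sketches of a monotone valuation $v$.
\begin{itemize}
\item If $v$ is submodular, a $32\sqrt n$-sketch, using $2n+\tilde O(\sqrt n)$ value queries.
\item If $v$ is submodular, an $O(\sqrt{n/\log n})$-sketch, using $\tilde O(n)$ value queries.
\item If $v$ is subadditive, a $(16\sqrt n+2)$-sketch, using $n$ value queries and at most $11\sqrt n$ demand queries.
\end{itemize}
The third algorithm is deterministic. The first two are randomized, and with probability $1-n^{-\omega(1)}$ their output is correct for all bundles simultaneously.
\end{theorem}

By the lower bounds above, the second and third ratios are optimal up to constant factors. In the appendix we show that any finite ratio requires $n$ queries. Hence the three total query counts are optimal up to factors of $2+o(1)$, $polylog(n)$ and $1+o(1)$, respectively. We also obtain a deterministic $O(\sqrt n)$-sketch of submodular valuations with $O(n\log^3n)$ value queries (Corollary \ref{cor-det}).

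One gap remains. We do not know whether $O(n)$ value queries, with no logarithmic factors, can give the ratio $O(\sqrt{n/\log n})$. The power of the logarithm in the second part is large, and we have not tried to reduce it.

\subsection*{An Overview of the Constructions}

Suppose that every item has value at most $1$, and that we only need to separate the \emph{small} bundles, those with $v(S)\le1$, from the bundles with $v(S)\gg\sqrt n$. It is enough to find prices $p$ such that $v(S)\le O(\sqrt n)+p(S)$ and $p(S)\le O(\sqrt n)\cdot v(S)$ for all $S$.

For subadditive valuations we find such prices by repeatedly raising the prices of a demanded bundle. Earlier constructions approximate $v$ by an XOS valuation, which loses a logarithmic factor. We avoid this loss by measuring progress with $\sum_j\sqrt{p_j}$, which rewards small increases on many items.

For submodular valuations, the price of an item is its marginal value given a random set $R$ of about $\sqrt n$ items. For a uniformly random $R$, the second inequality holds in expectation. To make it hold for all bundles, we sample again among the items whose marginal value came out unusually high. Only sampled items have to be examined for this, so $R$ is built with $\tilde O(\sqrt n)$ queries.

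To go below $\sqrt n$ we use an observation of \cite{SF11}: with inverse polynomial probability, a sample contains unusually many items of a given bundle. Comparing every item with polynomially many samples would be too expensive. Instead, we use the rare samples to locate \emph{clusters}, which are sets of low value relative to their size. This takes $o(n)$ queries in total. We pack the clusters into $polylog(n)$ bins, and each item is compared only with the bins.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ and $[j]=\{1,\dots,j\}$. All valuations are monotone and satisfy $v(\emptyset)=0$, and their values are numbers of $poly(n)$ bits. We write $v(j)=v(\{j\})$ and $v(S\mid A)=v(S\cup A)-v(A)$, and $p(S)=\sum_{j\in S}p_j$ for a vector $p$. We consider two classes.
\begin{itemize}
\item \textbf{Subadditive:} $v(S\cup T)\le v(S)+v(T)$ for all $S,T$.
\item \textbf{Submodular:} $v(j\mid B)\le v(j\mid A)$ for all $j$ and all $A\subseteq B$. This implies subadditivity, and also that $v(S)\le v(A)+\sum_{j\in S}v(j\mid A)$ for all $A,S$.
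\end{itemize}
A \emph{value query} returns $v(S)$ for a given $S$. A \emph{demand query} returns a maximizer of $v(S)-p(S)$ for given prices $p$, with arbitrary tie breaking.

Throughout, $\ell=\lceil\ln n\rceil$. A \emph{$q$-sample} of a set includes each element independently with probability $q$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-n^{-\omega(1)}$. In the randomized constructions we assume that $n$ is sufficiently large. We use the Chernoff bounds in the following form: a sum $X$ of independent indicators with mean $\mu$ satisfies $\Pr[X\le\mu/2]\le e^{-\mu/8}$, and $\Pr[X\ge x]\le e^{-x/6}$ for every $x\ge2\mu$.

As in \cite{BDFK12,CD17}, it is convenient to handle one scale of values at a time.

\begin{definition}
A valuation $v$ is a \emph{unit} valuation if $v(j)\le1$ for all $j$. A bundle $S$ is \emph{small} if $v(S)\le1$. An \emph{$\alpha$-test} for $v$ is a predicate of polynomial size that accepts every small bundle and rejects every bundle of value more than $\alpha$.
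\end{definition}

For $t\in\{2^i:i\in\mathbb Z\}$, let $N_t=\{j:t/n<v(j)\le t\}$, and let $v_t$ be the restriction of $v/t$ to $N_t$. This is a unit valuation. Once the singleton values are known, a query to $v_t$ costs one query to $v$. For a demand query, we price each $j\notin N_t$ above $v(j)$.

\begin{lemma}\label{reduction}
Let $v$ be subadditive. The singleton values, together with an $\alpha$-test for every $v_t$ with $N_t\ne\emptyset$, give a $(2\alpha+2)$-sketch of $v$. Moreover,
\[
\sum_t|N_t|=O(n\log n)\qquad\text{and}\qquad\sum_t\sum_{j\in N_t}\sqrt{v_t(j)}\le(2+\sqrt2)\,n .
\]
\end{lemma}
\begin{proof}
If all items of $S$ have value $0$, return $0$. Otherwise, let $t$ be the least power of two such that $t\ge\max_{j\in S}v(j)$ and $S\cap N_t$ is empty or accepted by the test for $v_t$. Return $t/2$. The least power of two that is at least $v(S)$ satisfies both conditions, so $t/2\le v(S)$. Each item of $S\setminus N_t$ has value at most $t/n$, so $v(S)\le\alpha t+t$.

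Finally, an item belongs to $O(\log n)$ of the sets $N_t$, and it contributes at most $\sum_{i\ge0}2^{-i/2}=2+\sqrt2$ to the second sum.
\end{proof}

\section{The Construction for Subadditive Valuations}

Let $v$ be a subadditive unit valuation on at most $n$ items, with known singleton values. Let $W=\sum_j\sqrt{v(j)}$, so $W\le n$.

\subsubsection*{The Test Construction Algorithm}
\begin{enumerate}
\item Set $p_j=0$ for every item $j$.
\item\label{scan} For $i=1,2,\dots,\lfloor W/\sqrt n\rfloor$:
\begin{enumerate}
\item Let $D_i$ be a bundle demanded at the prices $p_j+4^{-i}$.
\item If $|D_i|\ge i2^i\sqrt n$, perform a \emph{raise}: set $p_j\leftarrow2p_j+4^{-i}$ for all $j\in D_i$, and restart Step \ref{scan} from $i=1$.
\end{enumerate}
\item Return the test that accepts $S$ if and only if $p(S)\le2\sqrt n$.
\end{enumerate}

\subsubsection*{Analysis}

We use the fact that demand queries produce supporting prices \cite{D07}. If $D$ is demanded at prices $y$, then for every $S$,
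\begin{equation}\label{support}
y(S\cap D)\le v(D)-v(D\setminus S)\le v(S).
\end{equation}

\begin{lemma}\label{raises}
The algorithm performs at most $2\sqrt n$ raises and makes at most $3W/\sqrt n$ demand queries.
\end{lemma}
\begin{proof}
By (\ref{support}), every $j\in D_i$ has $p_j+4^{-i}\le v(j)$. Hence $p_j\le2v(j)$ at all times, and $\Phi=\sum_j\sqrt{p_j}$ never exceeds $\sqrt2W$. For $x,\delta\ge0$ we have $\sqrt{2x+\delta}\ge\sqrt x+\sqrt{\delta/2}$. Thus a raise at index $i$ increases $\Phi$ by at least $|D_i|2^{-i}/\sqrt2\ge i\sqrt{n/2}$. The pass of Step \ref{scan} that ends in this raise makes $i$ queries. So the passes that end in a raise make at most $2W/\sqrt n\le2\sqrt n$ queries altogether. The last pass makes at most $W/\sqrt n$ queries.
\end{proof}

\begin{lemma}\label{subadd-test}
The algorithm returns an $8\sqrt n$-test.
\end{lemma}
\begin{proof}
A raise adds $\sum_{j\in S\cap D_i}(p_j+4^{-i})$ to $p(S)$, which is at most $v(S)$ by (\ref{support}). Hence the final prices satisfy $p(S)\le2\sqrt n\,v(S)$, and all small bundles are accepted.

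Now fix the final prices. For every $i\ge1$ there is a bundle $D_i$ with $|D_i|<i2^i\sqrt n$ that is demanded at the prices $p_j+4^{-i}$. For $i\le W/\sqrt n$, the last pass found one. For larger $i$, every demanded item has $v(j)\ge4^{-i}$, so $|D_i|\le2^iW<i2^i\sqrt n$.

Let $\pi_i=\max_T\big(v(T)-p(T)-4^{-i}|T|\big)$. Then $\pi_0=0$, since $v(T)\le|T|$. For $i\ge1$,
\[
\pi_i=v(D_i)-p(D_i)-4^{-i}|D_i|\le\pi_{i-1}+3\cdot4^{-i}|D_i|\le\pi_{i-1}+3i2^{-i}\sqrt n .
\]
So $\pi_i\le6\sqrt n$ for all $i$. Letting $i\to\infty$ gives $v(S)\le p(S)+6\sqrt n$ for every $S$. An accepted bundle therefore has value at most $8\sqrt n$.
\end{proof}

\begin{corollary}
A $(16\sqrt n+2)$-sketch of any subadditive valuation can be found deterministically with $n$ value queries and at most $11\sqrt n$ demand queries.
\end{corollary}
\begin{proof}
Query the singletons, run the algorithm on every $v_t$, and apply Lemmas \ref{reduction} and \ref{subadd-test}. By Lemma \ref{raises}, the number of demand queries is at most $3(2+\sqrt2)\sqrt n\le11\sqrt n$.
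\end{proof}

\section{A Linear-Query Construction for Submodular Valuations}

This construction handles all scales at once. Let $v$ be submodular. Query the singletons, and rename the items so that $v(1)\le\dots\le v(n)$. For $R\subseteq N$ define
\[
d_j(R)=v\big(j\mid R\cap[j-1]\big).
\]

\subsubsection*{The Sketch Construction Algorithm}
\begin{enumerate}
\item\label{draw} For $1\le i\le\ell^2$ and $0\le a\le2\ell^2$, independently draw a $q_i$-sample $X_i^a$ of $N$, where $q_i=i^2/\sqrt n$. Let $X$ be the union of these samples.
\item\label{levels} Define $B_1=N$, and for $i=1,\dots,\ell^2$ define
\[
R_i^a=X_i^a\cap B_i,\qquad B_{i+1}=\big\{j\in B_i:\ d_j(R_i^0)>\operatorname{median}_a\,d_j(R_i^a)\big\}.
\]
Let $R=\bigcup_iR_i^0$. If $|X|\le\ell^9\sqrt n$, find $R$ by computing only the sets $B_i\cap X$.
\item If $|X|>\ell^9\sqrt n$ or $|R|>25\sqrt n$, discard this trial and return to Step \ref{draw}. Give up after $\ell^2$ trials.
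\item\label{final} Compute $d_j(R)$ for every $j\in N$.
\end{enumerate}
The sketch assigns to a nonempty bundle $S$ the value
\[
\tilde v(S)=\max\Big\{\max_{j\in S}v(j),\ \frac1{7\sqrt n}\sum_{j\in S}d_j(R)\Big\}.
\]

\subsubsection*{Analysis}

The second part of the next claim is a submodular version of the sampling argument used for spanning forests and matroids \cite{KKT95,K98}.

\begin{claim}\label{two-sides}
For every $R$ and every nonempty $S$, $v(S)\le|R|\max_{j\in S}v(j)+\sum_{j\in S}d_j(R)$. If $R$ is a $q$-sample of $B$ and $S\subseteq B$, then $\sum_{j\in S}\E[d_j(R)]\le v(S)/q$.
\end{claim}
\begin{proof}
Let $m$ be the last item of $S$, and let $A=R\cap[m]$. Then $v(A)\le|R|\,v(m)$, and $v(j\mid A)\le d_j(R)$ for $j\in S$. This gives the first part. For the second, submodularity gives
\[
\sum_{j\in S\cap R}d_j(R)\le\sum_{j\in S\cap R}d_j(S\cap R)=v(S\cap R)\le v(S).
\]
Now take expectations, using that $d_j(R)$ is independent of the event $j\in R$.
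\end{proof}

\begin{lemma}\label{trial}
In each trial, $\E|R|\le12\sqrt n$, and w.o.p.\ $\sum_{j\in S}d_j(R)\le7\sqrt n\,v(S)$ for all $S$.
\end{lemma}
\begin{proof}
Given $B_i$, the sets $R_i^a$ are independent $q_i$-samples of $B_i$. By symmetry, an item of $B_i$ enters $B_{i+1}$ with probability at most $1/2$. Thus $\E|B_i|\le2^{1-i}n$. It follows that $\E|R|\le\sqrt n\sum_ii^22^{1-i}\le12\sqrt n$, and that w.o.p.\ $B_{\ell^2+1}=\emptyset$.

For $j\in B_i$ let $\mu_{ij}=\E[d_j(R_i^0)\mid B_i]$. By Markov's inequality, each $d_j(R_i^a)$ exceeds $4\mu_{ij}$ with probability at most $1/4$. By the Chernoff bound, w.o.p.\ the median is at most $4\mu_{ij}$ for all $i$ and all $j\in B_i$. Then every $j\in B_i\setminus B_{i+1}$ has $d_j(R)\le d_j(R_i^0)\le4\mu_{ij}$. By Claim \ref{two-sides}, every $S$ satisfies
\[
\sum_{j\in S}d_j(R)\le4\sum_i\sum_{j\in S\cap B_i}\mu_{ij}\le4\sqrt n\,v(S)\sum_ii^{-2}\le7\sqrt n\,v(S).\qedhere
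\]
\end{proof}

\begin{corollary}
The algorithm makes $2n+\tilde O(\sqrt n)$ value queries, and w.o.p.\ it returns a $32\sqrt n$-sketch.
\end{corollary}
\begin{proof}
We have $\E|X|=O(\ell^8\sqrt n)$, so a trial is discarded with probability at most $12/25+o(1)\le1/2$. Hence w.o.p.\ some trial is kept, and the event of Lemma \ref{trial} holds in all trials. Then $\tilde v\le v$, and Claim \ref{two-sides} gives $v\le(25+7)\sqrt n\,\tilde v$.

The set $B_i\cap X$ determines all the sets $R_i^a$, so $B_{i+1}\cap X$ can be computed from it with $O(\ell^2|X|)$ queries. Thus all executions of Step \ref{levels} cost $\tilde O(\sqrt n)$ queries. The singletons cost $n$ queries. Step \ref{final} costs one query for each item and one for each prefix of $R$.
\end{proof}

\section{A Construction with the Optimal Ratio for Submodular Valuations}

Let $v$ be a submodular unit valuation on $n$ items. We first provide two subroutines. The first one searches over prefix sums of marginal values, as is done in \cite{CLSW17} and, for matroids, in \cite{CD17}.

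\begin{lemma}\label{trim}
There is a deterministic procedure $\TRIM(M,b)$, for $M\subseteq N$ and $b\ge1$, that makes $O(|M|\ell^2)$ value queries and returns $U\subseteq M$ such that $v(U)\le b$ and $|S\setminus U|\le4|M|/b$ for every small $S\subseteq M$.
\end{lemma}
\begin{proof}
Let $m=|M|$ and start with $U=M$. For $j\in U$ write $a_j=v(j\mid U\cap[j-1])$. These numbers sum to $v(U)$, and each of their prefix sums costs one query. They can only grow when items leave $U$. Every item has a \emph{rate} $r_j\le a_j$ and a \emph{charge}, both initially $0$. While $v(U)>b$, do one of the following.
\begin{itemize}
\item If $r(U)<b/4$, then $\sum_{j\in U}(a_j-2r_j-\frac b{2m})>0$. Find a positive term by bisection, with $O(\ell)$ queries, and set $r_j\leftarrow a_j$ for that item.
\item Otherwise, add $\tau r_j$ to the charge of every $j\in U$, where $\tau$ is the least number that brings one of these charges to $1$. Remove from $U$ the items of charge $1$.
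\end{itemize}
An update at least doubles a rate and leaves it in $[\frac1{2m},1]$. So there are $O(m\ell)$ steps of the first kind. There are at most $m$ steps of the second kind, and the query bound follows.

A step of the second kind adds at least $\tau b/4$ to the total charge, so the numbers $\tau$ sum to at most $4m/b$. It adds at most $\tau\sum_{j\in S\cap U}a_j\le\tau v(S)$ to the charge of $S$. At the end every item of $S\setminus U$ has charge $1$, so $|S\setminus U|\le4m\,v(S)/b$.
\end{proof}

\begin{lemma}\label{dense}
There is a deterministic procedure $\DENSE(Y,\lambda)$ that makes $O(|Y|\ell^2)$ value queries, and either fails or returns $T\subseteq Y$ with $|T|\ge1/\lambda$ and $v(T)\le2\lambda|T|$. It does not fail if $Y$ contains a small bundle of size at least $10\ell/\lambda$.
\end{lemma}
\begin{proof}
If $|Y|<2/\lambda$, fail. Otherwise let $T=\TRIM(Y,\lambda|Y|)$. Return $T$ if $|T|\ge|Y|/2$, and otherwise repeat with $Y\leftarrow T$. The size of $Y$ halves in each repetition, which gives the query bound. A small bundle loses at most $4/\lambda$ items in each of at most $\log_2n$ repetitions, and $4\log_2n+2\le10\ell$.
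\end{proof}

We now set the parameters. Let $\alpha=\sqrt{n/\ell}$. Fix a constant $c\ge8$ such that $\frac8{c2^k}\ln(3c^216^k)\le\frac1{100}$ for all $k\ge1$. Define
\[
\beta_k=\frac{c2^k}\ell,\qquad s_k=\Big\lceil\frac{\sqrt{n\ell}}{c4^k}\Big\rceil,\qquad q_k=\frac{s_k}n ,
\]
and let $K$ be the least index with $\beta_K\ge1$. Then $2^K\le\ell$, and for $1\le k\le K$,
\begin{equation}\label{params}
s_k\beta_k\le2^{1-k}\alpha,\qquad s_k\ge\frac{\sqrt n}{\ell^2},\qquad\frac\ell{c^216^k}\le q_ks_k\le\ell .
\end{equation}
The remaining parameters are
\[
\eta=\ell^{-5},\quad\rho=\ell^{-13},\quad h=8\ell^{14},\quad\epsilon=\ell^{-16},\quad\lambda=\ell^{-19},\quad p=\ell^{29}/\sqrt n .
\]
The algorithm maintains $\ell^{26}$ \emph{bins}, which are sets of items and are initially empty. An item $j$ is \emph{covered} if $v(j\mid C)\le\epsilon$ for some bin $C$. Bins only grow, so a covered item remains covered.

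\subsubsection*{The Test Construction Algorithm}
\begin{enumerate}
\item\label{layers} \textbf{Layers.} Let $L_K=N$ and $A_K=\emptyset$. For $k=K,\dots,1$:
\begin{enumerate}
\item Let $f_k(\cdot)=v(\cdot\mid A_k)$. Say that $j\in L_k$ \emph{survives} a set $R$ if $f_k(j\mid R)>\beta_k/2$.
\item Draw $\ell^4$ independent $q_k$-samples of $L_k$. Let $B_k$ consist of the items of $L_k$ that survive at least $\ell^2$ of them.
\item Choose the sample $R$ with the fewest survivors in $L_k\setminus B_k$, and let $Z_k$ be the set of these survivors. Set $A_{k-1}=A_k\cup R$ and $L_{k-1}=L_k\setminus(B_k\cup Z_k)$.
\end{enumerate}
\item\label{trimming} \textbf{Trimming.} Let $Z=\bigcup_kZ_k$ and $U=\TRIM(N,\alpha)\cup\TRIM(Z,\alpha)$.
\item\label{clusters} \textbf{Clusters.} For each $1\le k\le K$, draw a \emph{pool} of $\lceil n^{0.55}\rceil$ independent \emph{probes} $(R,j)$. In a probe, $R$ is a $q_k$-sample of $L_k$ and $j$ is an independent uniform item of $N$. For each probe, repeat the following \emph{attempt} until it fails $\ell^2$ times in a row.
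\begin{enumerate}
\item Draw a $p$-sample $X$ of $L_k$, and label each of its items with $\lceil3\log_2n\rceil$ random bits. A binary string of at most this length defines a \emph{block}, namely the items of $X$ whose labels start with it. A block $Q$ is \emph{positive} if $f_k(j\mid R)-f_k(j\mid R\cup Q)\ge\eta$.
\item Find the positive blocks by searching the tree of strings from the root, expanding only positive blocks. Fail if two labels coincide, or as soon as more than $n^{0.31}$ positive blocks are found.
\item Let $Y$ be the set of uncovered items in positive leaves, and run $\DENSE(Y,\lambda)$. If it fails, the attempt fails. Otherwise call its output $T$ a \emph{cluster}, and add $T$ to a bin of least load. The \emph{load} of a bin is the sum of the values of its clusters.
\end{enumerate}
\item\label{assign} \textbf{Assignment.} Assign each covered item $j$ to a bin $C(j)$ with $v(j\mid C(j))\le\epsilon$. Draw $\ell^2$ independent $\rho$-samples of the collection of bins, and let $A^*$ be the union of all sampled bins. Call a covered item $j$ \emph{exposed} if $v(j\mid A^*)>1/\ell$.
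\end{enumerate}
The test accepts a bundle $S$ if and only if all of the following hold.
\begin{enumerate}
\item[(i)] $|S\setminus U|\le4\alpha\ell$ and $|(S\cap Z)\setminus U|\le4\alpha$.
\item[(ii)] For every $k$, $S$ contains fewer than $s_k$ uncovered items of $B_k$.
\item[(iii)] The exposed items of $S$ are assigned to fewer than $h$ different bins.
\end{enumerate}
Evaluating the test needs no queries, and its description takes $O(\log\ell)$ bits per item.

\subsubsection*{Analysis}

The sets $L_0,Z,B_1,\dots,B_K$ partition $N$. By construction, $v(j\mid A_k)\le\beta_k$ for all $0\le k\le K$ and $j\in L_k$.

\begin{claim}\label{layer-claim}
Every small bundle satisfies (i). W.o.p., $v(A_0)\le4\alpha$, and every $j\in B_k$ survives a fresh $q_k$-sample of $L_k$ with probability at least $1/(2\ell^2)$.
\end{claim}
\begin{proof}
Averaging over the $\ell^4$ samples gives $|Z_k|\le n/\ell^2$, so $|Z|\le n/\ell=\alpha^2$. Since $n/\alpha=\alpha\ell$, condition (i) follows from Lemma \ref{trim}. W.o.p.\ all samples drawn at index $k$ have size at most $2s_k$, and then $v(A_0)\le\sum_k2s_k\beta_k\le4\alpha$. An item whose survival probability is below $1/(2\ell^2)$ enters $B_k$ with probability at most $e^{-\ell^2/6}$.
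\end{proof}

From now on we condition on an outcome of Step \ref{layers} with these properties. Most of the work concerns condition (ii). Fix $k$, and write $f,\beta,s,q$ for $f_k,\beta_k,s_k,q_k$. A \emph{target} is a small bundle $S\subseteq B_k$ with $|S|=s$. Define
\[
\Gamma(R,j)=\{i\in L_k:\ f(j\mid R)-f(j\mid R\cup\{i\})\ge\eta\}.
\]

\begin{claim}\label{visible}
Let $S$ be a target. Let $j$ be uniform in $S$, and let $R$ be an independent $q$-sample of $L_k$. Then $\Pr[\,|\Gamma(R,j)\cap S|\ge\eta s\,]\ge2n^{-0.02}$.
\end{claim}
\begin{proof}
We first plant items of $S$ in $R$. Let $r=\lceil8/\beta\rceil\le\ell$. Let $z_1,\dots,z_r$ be further independent uniform items of $S$, and let $P_a=\{z_1,\dots,z_a\}$. The numbers $\E f(j\mid P_a)$ are nonincreasing in $a$, and $\sum_{a=0}^{r-1}\E f(j\mid P_a)=\E f(P_r)\le1$. Hence $\E f(j\mid P_r)\le1/r\le\beta/8$, and $f(j\mid P_r)\le\beta/4$ with probability at least $1/2$. Given $j$ and $P_r$, the item $j$ survives $R$ with probability at least $1/(2\ell^2)$. Therefore
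\[
\E\big[f(j\mid R)-f(j\mid R\cup P_r)\big]\ge\frac\beta{16\ell^2}.
\]
By telescoping, there is $0\le a<r$ such that $F=R\cup P_a$ satisfies
\[
\E\big[f(j\mid F)-f(j\mid F\cup\{z_{a+1}\})\big]\ge\frac\beta{16\ell^2r}\ge\frac1{16\ell^4}\ge4\eta .
\]
The difference lies in $[0,1]$. Given $F$ and $j$, its expectation is at most $\eta+|\Gamma(F,j)\cap S|/s$. It follows that $|\Gamma(F,j)\cap S|\ge\eta s$ with probability at least $2\eta$.

Next we compare the distributions of $F$ and $R$. Let $\mathcal E$ be the event that $z_1,\dots,z_a$ are distinct and $|F\cap S|\le3\ell$. Since $qs\le\ell$, it fails with probability at most $\ell^2/s+e^{-\ell/3}\le\eta$. Fix $F_0\subseteq L_k$ with $|F_0\cap S|\le3\ell$. There are at most $(3\ell)^a$ sequences of $a$ distinct items of $F_0\cap S$, and each is drawn with probability $s^{-a}$. Given such a sequence, $F=F_0$ with probability $q^{-a}\Pr[R=F_0]$. Using (\ref{params}), $a\le8/\beta$ and the choice of $c$, we get
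\[
\frac{\Pr[F=F_0\text{ and }\mathcal E]}{\Pr[R=F_0]}\le\Big(\frac{3\ell}{qs}\Big)^a\le(3c^216^k)^{8\ell/(c2^k)}\le e^{\ell/100}.
\]
Since $j$ is independent of $R$ and of the $z_i$, the probability in the claim is at least $(2\eta-\eta)e^{-\ell/100}\ge2n^{-0.02}$.
\end{proof}

Call a probe \emph{cheap} if its expected number of positive blocks, over the choice of $X$ and the labels, is at most $n^{0.3}$.

\begin{claim}\label{cheap}
For every fixed $j$, the probability over $R$ that $(R,j)$ is not cheap is at most $n^{-0.02}$.
\end{claim}
\begin{proof}
The block $Q$ of a string of length $d$ is a $b$-sample of $L_k$, where $b=p2^{-d}$. So $R\cup Q$ is a $q'$-sample with $q'=q+b(1-q)$. The relative entropy of a $q'$-sample with respect to a $q$-sample is at most $n\frac{(q'-q)^2}{q(1-q)}\le nb^2/q$. By Pinsker's inequality, their total variation distance is at most $b\sqrt{n/q}$. As $f(j\mid\cdot)\in[0,1]$, the nonnegative variable $f(j\mid R)-f(j\mid R\cup Q)$ has mean at most $b\sqrt{n/q}$. Thus $Q$ is positive with probability at most $b\sqrt{n/q}/\eta$.

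Summing over all strings, the expected number of positive blocks is $O(\ell p\sqrt{n/q}/\eta)=\tilde O(n^{1/4})$. Markov's inequality bounds the probability in the claim by $\tilde O(n^{-0.05})$.
\end{proof}

There are too many targets for a union bound over a pool of our size. As in standard $\epsilon$-net arguments, we replace each target by a short random sequence of its items.

\begin{claim}\label{pool}
W.o.p., for every target $S$ the pool contains a cheap probe with $|\Gamma(R,j)\cap S|\ge\eta s/4$.
\end{claim}
\begin{proof}
Say that a probe \emph{catches} a sequence $\sigma\in N^{\ell^7}$ if it is cheap and $\Gamma(R,j)$ contains at least $\ell^2/2$ entries of $\sigma$. Call $\sigma$ \emph{easy} if a random probe catches it with probability at least $n^{-0.53}/2$. The probability that some easy sequence is caught by no probe of the pool is at most $n^{\ell^7}\exp(-n^{0.02}/2)$. Fix a pool that catches every easy sequence, and fix a target $S$.

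Call a probe \emph{good} if it is cheap and $|\Gamma(R,j)\cap S|\ge\eta s$. By Claims \ref{visible} and \ref{cheap}, a random probe is good with probability at least $\frac sn\,n^{-0.02}\ge n^{-0.53}$. Draw $\sigma$ uniformly from $S^{\ell^7}$, and note that $\eta\ell^7=\ell^2$. A fixed good probe fails to catch $\sigma$ with probability at most $e^{-\ell^2/8}$. By Markov's inequality, $\sigma$ is therefore easy with probability $1-o(1)$. A fixed probe with $|\Gamma(R,j)\cap S|<\eta s/4$ catches $\sigma$ with probability at most $e^{-\ell^2/12}$. So with probability $1-o(1)$, no such probe of the pool catches $\sigma$. Choose $\sigma$ with both properties. Some probe of the pool catches it, and this probe is as required.
\end{proof}

The items of a cluster are uncovered before it is added to a bin and covered afterwards. So there are at most $n$ clusters and polynomially many attempts, and we may take union bounds over all attempts.

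\begin{lemma}\label{cond2}
W.o.p., every small bundle satisfies (ii).
\end{lemma}
\begin{proof}
Consider an attempt for a cheap probe $(R,j)$. Suppose that at its start, $\Gamma(R,j)$ contains a small bundle $S'$ of at least $\eta s/4$ uncovered items. With probability $1-o(1)$, the labels are distinct, there are at most $n^{0.31}$ positive blocks, and
\[
|S'\cap X|\ge p\eta s/8\ge\ell^{22}/8\ge10\ell/\lambda .
\]
By submodularity every block that meets $\Gamma(R,j)$ is positive. So in this event $S'\cap X\subseteq Y$, and the attempt succeeds by Lemma \ref{dense}.

A failed attempt does not change the bins. Hence w.o.p.\ the algorithm never leaves a cheap probe while such a bundle $S'$ exists. Covered items stay covered, so no such bundle exists at the end either. By Claim \ref{pool}, no target consists only of uncovered items. This holds for every $k$, which gives (ii).
\end{proof}

\begin{claim}\label{loads}
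W.o.p., the clusters have total size at most $2pn$, and every bin has value at most $2\alpha/\ell^{15}$.
\end{claim}
\begin{proof}
Condition on the history before an attempt. For $T'\subseteq N$, let $G(T')$ be the set of currently uncovered items $i$ with $v(i\mid T')\le\epsilon$. By the Chernoff bound,
\begin{equation}\label{uniform}
|G(T')\cap X|<\max\{2p|G(T')|,\ \ell^2(|T'|+1)\}\qquad\text{for all }T'\subseteq N,
\end{equation}
except with probability at most $\sum_{a\ge0}n^ae^{-\ell^2(a+1)/6}=n^{-\omega(1)}$.

Suppose that the attempt produces a cluster $T$. Starting from $T'=\emptyset$, add items $i\in T$ with $v(i\mid T')>\epsilon$ one at a time, for as long as possible. Then $T\subseteq G(T')\cap X$ and $|T'|\le v(T)/\epsilon\le2|T|/\ell^3$. Since $|T|\ge\ell^{19}$, we have $\ell^2(|T'|+1)\le|T|$. So (\ref{uniform}) gives $|T|<2p|G(T')|$.

All items of $G(T')$ become covered when $T$ is added to a bin, and an item becomes covered only once. Hence the clusters have total size at most $2pn$. Their values sum to at most $4\lambda pn=4\ell^{10}\sqrt n\le\ell^{11}\alpha$. Each cluster has value at most $n^{0.31}$ and goes to a bin of least load. So no load exceeds $\ell^{11}\alpha/\ell^{26}+n^{0.31}\le2\alpha/\ell^{15}$. The value of a bin is at most its load.
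\end{proof}

\begin{lemma}\label{cond3}
W.o.p., $v(A^*)\le4\alpha$ and every small bundle satisfies (iii).
\end{lemma}
\begin{proof}
W.o.p.\ at most $2\ell^2\rho\ell^{26}=2\ell^{15}$ bins are sampled, so $v(A^*)\le4\alpha$ by Claim \ref{loads}.

Fix the bins, and let $A$ be the union of the bins in a fresh $\rho$-sample. An item with $\Pr[v(j\mid A)>1/\ell]<1/2$ is exposed with probability at most $2^{-\ell^2}$. So w.o.p.\ every exposed item has $\E\,v(j\mid A)\ge1/(2\ell)$. Assume that this holds.

Suppose that a small bundle $J$ consists of $h$ exposed items assigned to distinct bins. Let $J'$ be the set of items of $J$ whose bins are in the fresh sample. For $j\in J$, let $A^{(j)}$ be the union of the bins of that sample other than $C(j)$. Every $i\in J'\setminus\{j\}$ has $v(i\mid A^{(j)})\le\epsilon$, so
\[
v(j\mid J'\setminus\{j\})\ge v\big(j\mid A^{(j)}\cup(J'\setminus\{j\})\big)\ge v(j\mid A^{(j)})-\epsilon h .
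\]
The set $A^{(j)}\subseteq A$ is independent of the event $j\in J'$. By submodularity, $v(J')\ge\sum_{j\in J'}v(j\mid J'\setminus\{j\})$. Taking expectations,
\[
1\ge\E\,v(J')\ge\rho h\Big(\frac1{2\ell}-\epsilon h\Big)=4-\frac{64}\ell ,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{opt-test}
W.o.p., the algorithm makes $O(n\ell^{26})$ value queries and returns an $O(\alpha)$-test.
\end{lemma}
\begin{proof}
Small bundles are accepted by Claim \ref{layer-claim} and Lemmas \ref{cond2} and \ref{cond3}. Now let $S$ be an accepted bundle. Let $H$ be the union of $U$, $A_0$, $A^*$ and the bins to which the exposed items of $S$ are assigned. By (iii) and Claim \ref{loads},
\[
v(H)\le2\alpha+4\alpha+4\alpha+h\cdot2\alpha/\ell^{15}\le11\alpha .
\]
We have $v(S)\le v(H)+\sum_{j\in S\setminus U}v(j\mid H)$, and each item in this sum is of one of three kinds.
\begin{itemize}
\item An item that is covered or lies in $L_0$ has $v(j\mid H)\le c/\ell$. By (i), such items contribute at most $4c\alpha$.
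\item By (i), the items of $Z$ contribute at most $4\alpha$.
\item An uncovered item of $B_k$ has $v(j\mid H)\le\beta_k$. By (ii) and (\ref{params}), such items contribute at most $\sum_ks_k\beta_k\le2\alpha$.
\end{itemize}
Hence $v(S)\le(4c+17)\alpha$.

Steps \ref{layers} and \ref{trimming} make $O(n\ell^5)$ queries, and Step \ref{assign} makes $O(n\ell^{26})$. In Step \ref{clusters} there are $\tilde O(n^{0.55})$ probes and, by Claim \ref{loads}, $\tilde O(\sqrt n)$ successful attempts. So there are $\tilde O(n^{0.55})$ attempts. Each makes $\tilde O(n^{0.31})$ queries, including those that check which of the listed items are covered. Step \ref{clusters} thus makes $o(n)$ queries.
\end{proof}

\subsubsection*{Applications}

We can now complete the proof of Theorem \ref{main}.

\begin{corollary}
There is an algorithm that makes $O(n\log^{27}n)$ value queries and w.o.p.\ returns an $O(\sqrt{n/\log n})$-sketch of any submodular valuation.
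\end{corollary}
\begin{proof}
Apply Lemma \ref{reduction}. If $|N_t|\le n^{1/3}$, accepting every bundle is an $n^{1/3}$-test for $v_t$. Otherwise apply Lemma \ref{opt-test} to $v_t$, with $|N_t|$ in place of $n$, and stop the run if it exceeds the query bound. There are $O(n\log n)$ runs, and each fails with probability $n^{-\omega(1)}$. The number of queries is $n+O(\ell^{26}\sum_t|N_t|)$.
\end{proof}

The first subroutine alone already answers the question of \cite{CD17} without randomization.

\begin{corollary}\label{cor-det}
An $(8\sqrt n+2)$-sketch of any submodular valuation can be found deterministically with $O(n\log^3n)$ value queries.
\end{corollary}
\begin{proof}
For each $v_t$, compute $U=\TRIM(N_t,2\sqrt n)$, and accept $S\subseteq N_t$ if and only if $|S\setminus U|\le2\sqrt n$. By Lemma \ref{trim} this is a $4\sqrt n$-test. Now apply Lemma \ref{reduction}.
\end{proof}

\begin{thebibliography}{99}
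\bibitem{BDFK12} A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan and T.~Roughgarden. Sketching valuation functions. In \emph{SODA}, 2012.
\bibitem{BCIW12} M.-F.~Balcan, F.~Constantin, S.~Iwata and L.~Wang. Learning valuation functions. In \emph{COLT}, 2012.
\bibitem{BH11} M.-F.~Balcan and N.~Harvey. Learning submodular functions. In \emph{STOC}, 2011.
\bibitem{CLSW17} D.~Chakrabarty, Y.~T.~Lee, A.~Sidford and S.~C.~Wong. Subquadratic submodular function minimization. In \emph{STOC}, 2017.
\bibitem{CD17} K.~Cohavi and S.~Dobzinski. Faster and simpler sketches of valuation functions. \emph{ACM Transactions on Algorithms} 13(3), 2017. arXiv:1407.7269.
\bibitem{D07} S.~Dobzinski. Two randomized mechanisms for combinatorial auctions. In \emph{APPROX}, 2007.
\bibitem{GHIM09} M.~Goemans, N.~Harvey, S.~Iwata and V.~Mirrokni. Approximating submodular functions everywhere. In \emph{SODA}, 2009.
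\bibitem{K98} D.~Karger. Random sampling and greedy sparsification for matroid optimization problems. \emph{Mathematical Programming} 82, 1998.
\bibitem{KKT95} D.~Karger, P.~Klein and R.~Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{Journal of the ACM} 42(2), 1995.
\bibitem{SF11} Z.~Svitkina and L.~Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing} 40(6), 2011. Theorem numbers refer to arXiv:0805.1071.
\end{thebibliography}

\appendix
\section{Lower Bounds}

\begin{proposition}
Let $\alpha\ge1$ be arbitrary. An algorithm that uses value and demand queries, and returns an $\alpha$-sketch of every submodular valuation with probability at least $2/3$, makes at least $n$ queries in the worst case.
\end{proposition}
\begin{proof}
Consider the $(n+1)^n$ submodular valuations $v(S)=\max_{j\in S}w_j$ with $w_j\in\{1,2\alpha,\dots,(2\alpha)^n\}$. No function is an $\alpha$-sketch of two of them. A value query has at most $n+1$ possible answers. So does a demand query, since the oracle may always return the items of nonpositive price together with at most one more item. For fixed random bits, an algorithm that makes at most $n-1$ queries thus has at most $(n+1)^{n-1}$ possible outputs. On a uniformly random valuation from the family, it succeeds with probability at most $1/(n+1)<2/3$.
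\end{proof}

For completeness we also prove the known bound \cite{BDFK12} that subadditive valuations do not in general have $o(\sqrt n)$-sketches. As in \cite{BDFK12,BCIW12}, the proof uses a large family of nearly disjoint sets.

\begin{proposition}
For every fixed integer $d\ge1$ and all large $n$, some subadditive valuation requires $\Omega(n^{(d+1)/2})$ bits to sketch within a ratio smaller than $\sqrt n/(2d)$.
\end{proposition}
\begin{proof}
Choose a prime $m\in[\sqrt n/2,\sqrt n]$, and identify $m^2$ of the items with $\mathbb F_m^2$. The graphs of the polynomials of degree at most $d$ are $m^{d+1}$ bundles of size $m$, and any two of them share at most $d$ items. For a nonempty family $\mathcal F$ of graphs, the valuation $v_{\mathcal F}(S)=\max_{T\in\mathcal F}|S\cap T|$ is subadditive. A graph has value $m$ if it belongs to $\mathcal F$, and value at most $d$ otherwise. A sketch with ratio smaller than $m/d$ therefore determines $\mathcal F$, and there are $2^{m^{d+1}}-1$ families.
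\end{proof}

\end{document}
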